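# Short proofs of Gulotta's theorems on the strongly regular locus of $\mathrm{Bun}_G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gulotta proved that the Newton strata are open in the strongly regular part of the inertia stack of $\mathrm{Bun}_G$. He used this to obtain a character formula for the cohomology of local shtuka spaces. We give simpler proofs of both theorems, for all $G$, $b$ and $\mu$. The first reduces to the local constancy of the degree of a line bundle. For the second, we show that Gulotta's hypothesis forces either vanishing or a Hodge–Newton decomposition. The formula then follows from the known elliptic case and van Dijk's formula for induced characters.

## 1. The theorems, and what is new

Let $G$ be a connected reductive group over a nonarchimedean local field $F$ of residue characteristic $p$. An element is *strongly regular* (subscript "sr") if its centralizer is a torus. We use the notation of Fargues–Scholze [FS]. In particular, the bundle $\mathcal E_b$ attached to $b\in B(G)$ has slopes $-\nu_b$. The proper specializations of $b$ are the classes $b'>b$ in the Newton order [Vie].

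**Theorem A.** *For every $b\in B(G)$, the stack $\mathrm{In}(\mathrm{Bun}_G^b)_{\rm sr}$ is open in the inertia stack $\mathrm{In}(\mathrm{Bun}_G)$.*

For the second theorem, let $F/\mathbb Q_p$ be finite and $\ell\ne p$. Let $\mu$ be a conjugacy class of geometric cocharacters, let $r_\mu$ be the corresponding irreducible representation of $\widehat G$, and let $b\in B(G,\mu)$. For a finite length admissible $\overline{\mathbb Q}_\ell$-representation $\rho$ of $G_b(F)$, put
$$\pi(\rho)=R\Gamma(G,b,\mu)[\rho]=\varinjlim_K R\mathrm{Hom}_{G_b(F)}\big(R\Gamma_c(\mathrm{Sht}_{G,b,\mu,K},\mathcal S_\mu),\rho\big).$$
Its cohomology has finite length [FS, Corollary I.7.3], so it has a Harish-Chandra character $\Theta_{\pi(\rho)}$.

Let $g\in G(F)_{\rm sr}$ have centralizer $T$. For $\lambda\in X_*(T)$, let $b_\lambda$ be its image under $X_*(T)_{\rm Gal}\cong B(T)\to B(G)$. The Newton point of $b_\lambda$ is the Galois average $\bar\lambda$ [Kot]. A representative in $T(\breve F)$ gives an embedding $T\subset G_{b_\lambda}$. We write $g_\lambda$ for the image of $g$, which is well defined up to conjugacy. Consider the condition

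> **(H)** No weight $\lambda\in X_*(T)$ of $r_\mu$ has $b_\lambda>b$.

**Theorem B.** *If $g\in G(F)_{\rm sr}$ satisfies* (H)*, then*
$$\Theta_{\pi(\rho)}(g)=(-1)^{\langle\mu,2\rho_G\rangle}\sum_{\lambda:\ b_\lambda=b}\dim r_\mu[\lambda]\ \Theta_\rho(g_\lambda)\prod_{\langle\alpha,\bar\lambda\rangle<0}|1-\alpha(g)|^{-1}.\tag{1}$$
*Here $\alpha$ runs over the roots of $(G,T)$, $2\rho_G$ is the sum of the positive roots, and $|p|=p^{-[F:\mathbb Q_p]}$.*

These are Theorems 1.0.4 and 1.0.2 of Gulotta [G], in the arXiv numbering. He assumes that $g$ is not stably conjugate to an element of $G_{b'}(F)$ for any $b'>b$ in $B(G,\mu)$. This implies (H), because $g$ is stably conjugate to $g_\lambda$. His index set $\mathrm{Rel}_b$ consists of the triples $(g,g_\lambda,\lambda)$ with $b_\lambda=b$.

*Conventions.* In [G], $\alpha(\lambda)$ is printed for $\alpha(g)$. Our product runs over the roots of the Harder–Narasimhan parabolic of $\mathcal E_b$. This parabolic is called $P_b^-$ in [FS], whereas [G] writes $P_b^+$. The two choices differ by twisting $\rho$ by a modulus character. With left actions, the correct choice is fixed by the example $G=\mathrm{GL}_2$, $\mu=(1,0)$, $\mathcal E_b=\mathcal O\oplus\mathcal O(-1)$. There $\pi(\rho)[-1]$ is the unnormalized induction of $\rho$ from the stabilizer of the line $\mathcal O$.

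**Previous work.** Hansen–Kaletha–Weinstein [HKW, Theorem 6.5.2] proved (1) for $b$ basic and $g$ elliptic. The only proofs I know of Theorems A and B are those in [G].

There, Theorem A is proved by using the structure of $\mathrm{Aut}(\mathcal E_b)$ to find a torus in $G_b$, and then twisting $\mathcal E_b$ by a torsor under that torus. Theorem B uses Theorem A and three further steps:

1. a theory of characteristic classes under cohomologically smooth pullback;
2. a computation of group actions on the cohomology of Banach–Colmez spaces;
3. a modification of the proof in [HKW] that includes non-basic strata.

**What is new.** For Theorem A we keep Gulotta's idea of reducing to a torus. However, we first extend $F$ and diagonalize the automorphism, as in the theory of cameral covers. The groups $G_b$ and $\mathrm{Aut}(\mathcal E_b)$ and the twisting construction disappear.

Our proof of Theorem B uses neither Theorem A nor any of the three steps above, and it computes no characteristic class. The key observation is Lemma 5: if (H) holds and some weight contributes to (1), then $\nu_b$ is the Galois average of an extremal weight. The Newton stratum is then parabolically induced, and the product in (1) is van Dijk's denominator.

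Such Hodge–Newton decompositions are due to Mantovan [Man], Hansen [Han] and Gaisin–Imai [GI]; see also Hamann–Imai [HI]. We prove the case we need directly.

## 2. Proof of Theorem A

We recall a classical fact (cf. [St]). Suppose $G$ is split, with split maximal torus $T$ and Weyl group $W$. Then $G/\!/G=T/W$, and $G_{\rm sr}$ is the preimage of the open set $T_{\rm sr}/W$.

**Lemma 1.** *If $g\in G_{\rm sr}(R)$ and $t\in T_{\rm sr}(R)$ have the same image in $(T/W)(R)$, then $\{x\in G: gx=xt\}$ is a $T$-torsor over $R$.*

*Proof.* The conjugation map $G/T\times T_{\rm sr}\to G_{\rm sr}$ is étale, since $1-\mathrm{Ad}\,t$ is invertible on $\mathfrak g/\mathfrak t$. The group $W$ acts simply transitively on its geometric fibres. So
$$G/T\times T_{\rm sr}\longrightarrow G_{\rm sr}\times_{T/W}T_{\rm sr}$$
is a map of $W$-torsors over $G_{\rm sr}$, hence an isomorphism. ∎

*Proof of Theorem A.* Let $G$ be arbitrary, and let $\mathcal E$ be a $G$-bundle on the Fargues–Fontaine curve $X_S$ with an automorphism $g$. We have $H^0(X_S,\mathcal O)=C^0(|S|,F)$ [FS, Proposition II.2.5]. So the invariants of $g$ form a continuous map $c:|S|\to(G/\!/G)(F)$. Hence the strongly regular locus is open, and we may assume it is all of $S$.

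We must show that the class of $\mathcal E_s$ in $B(G)$ is locally constant. A class is determined by its Kottwitz invariant and its Newton point [Kot]. The Kottwitz invariant is locally constant in every family [FS, Theorem III.2.7], so only the Newton point matters.

Fix $s_0\in S$. Extending scalars to a finite separable extension $F'/F$ multiplies all Newton points by $[F':F]$. We may therefore assume that $G$ is split and that $c(s_0)$ lifts to $T_{\rm sr}(F)$. The map $T_{\rm sr}\to T/W$ is étale, so near $s_0$ the map $c$ lifts to a continuous $t:|S|\to T_{\rm sr}(F)$.

View $t$ as a point of $T$ over $X_S$. By Lemma 1,
$$\{e\in\mathcal E: ge=et\}$$
is a reduction of $\mathcal E$ to the split torus $T$, that is, a tuple of line bundles. Their degrees are locally constant and determine the Newton point. ∎

## 3. Theorem B: localization and vanishing

### Standard inputs

Let $\mathrm{Gr}=\mathrm{Gr}_{G,\le\mu}$ be the Schubert variety in the $B_{\rm dR}^+$-Grassmannian over $C=\widehat{\overline F}$. It is proper. At a geometric point, write $B^+=B^+_{\rm dR}$, with uniformizer $\xi$ and fraction field $B$.

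Modifying the trivial bundle gives a map $h:[\mathrm{Gr}/G(F)]\to\mathrm{Bun}_G$, $x\mapsto\mathcal E_x$. The point $x_\lambda=\lambda(\xi)$ gives $\mathcal E_{b_\lambda}$, and it lies in $\mathrm{Gr}$ exactly when $\lambda$ is a weight of $r_\mu$. Let $\mathrm{Gr}^b$ be the preimage of the stratum $i_b:\mathrm{Bun}_G^b\to\mathrm{Bun}_G$. The unions $\mathrm{Gr}^{\ge b}$ and $\mathrm{Gr}^{>b}$ are closed. Let $\mathcal S$ be the Satake sheaf of any lattice in $r_\mu$.

We use the following results, all of which predate [G].

**(I1) Hecke operators** ([FS, §§IX.2–3], [HKW, Proposition 6.4.5]). The functor $\pi$ is defined over every $\mathbb Z_\ell$-algebra $\Lambda$. For $K\subset G(F)$ open pro-$p$, one has $\pi(\rho)^K=R\mathrm{Hom}(P_K,\rho)$, compatibly with Hecke operators. Here $P_K\in D(G_b(F),\mathbb Z_\ell)$ is compact and independent of $\Lambda$. For torsion $\Lambda$,
$$\pi(\rho)=R\Gamma(\mathrm{Gr},h^*i_{b*}\rho\otimes\mathcal S).$$

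**(I2) Local acyclicity** ([FS, §IV.2 and Theorem V.7.1]). For torsion $\Lambda$ and admissible $\rho$, the sheaves $A=i_{b!}\rho$ and $A=i_{b*}\rho$ are universally locally acyclic (ULA). So is $h^*A\otimes\mathcal S$, since $\mathcal S$ is ULA over $\mathrm{Bun}_G$.

**(I3) Characteristic classes** ([HKW, Lemma 4.3.7, Corollary 4.3.9, Proposition 4.4.3]). A torsion ULA sheaf has a characteristic class on the inertia stack. This class commutes with open restriction and with proper pushforward. On $[*/G(F)]$, ULA means admissible, and the class is the trace distribution.

**(I4) The elliptic case** ([HKW, Theorem 6.5.2]). Formula (1) holds if $b$ is basic and $g$ is elliptic.

**(I5) Van Dijk's formula** [vD]. Let $Q=LU$ be a parabolic subgroup, and let $\mathrm{Ind}$ denote unnormalized induction from $Q(F)$. For $g\in G(F)_{\rm sr}$,
$$\Theta_{\mathrm{Ind}\,\sigma}(g)=\sum_y\Theta_\sigma(l_y)\,|\det(1-\mathrm{Ad}\,l_y\mid \mathrm{Lie}\,U)|^{-1}.$$
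The sum runs over the fixed points of $g$ on $G(F)/Q(F)$, represented so that $l_y=y^{-1}gy\in L(F)$.

**(I6) Integral representations** ([Dat]; see [HKW, Appendix C]). Call a finite length $\rho$ *integral* if it has an invariant admissible lattice $\rho^\circ$ over the integers of a finite extension of $\mathbb Q_\ell$. The Grothendieck group is spanned by parabolic inductions of representations $\sigma\otimes\psi$, with $\sigma$ integral and $\psi$ an unramified character.

**(I7) Constant terms** ([FS, §§VI.7, VI.11]). Under geometric Satake, pullback to $\mathrm{Gr}_Q$ followed by $!$-pushforward to $\mathrm{Gr}_L$ is restriction to $\widehat L$, up to a shift on each component.

### Fixed points and coefficients

**Lemma 2** (cf. [HKW, §5]). *The geometric fixed points of $g\in G(F)_{\rm sr}$ on $\mathrm{Gr}$ are the $x_\lambda$, for $\lambda\in X_*(T)$ a weight of $r_\mu$.*

*Proof.* These points are fixed. Conversely, suppose $x\in G(B)$ and $x^{-1}gx\in G(B^+)$. The ring $B^+$ is local and contains $\overline F$. So Lemma 1 gives $k\in G(B^+)$ with $(xk)^{-1}g(xk)=g$. Thus $xk\in T(B)$. ∎

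So (H) says that $g$ has no fixed point on $\mathrm{Gr}^{>b}$. Let $\Omega\subset G(F)_{\rm sr}$ be the set of elements satisfying (H). It is open and conjugation invariant, because (H) depends only on the conjugacy class of $T$.

A *test measure* is a locally constant, compactly supported, $\mathbb Z_\ell$-valued measure. For integral $\rho$, put $\rho_n=\rho^\circ/\ell^n$. The next lemma follows the method of [HKW, §6.5].

**Lemma 3.** *For integral $\rho$ and any test measure $f$, the trace $\mathrm{tr}(f\mid\pi(\rho))$ reduces to $\mathrm{tr}(f\mid\pi(\rho_n))$ modulo $\ell^n$. Moreover, it suffices to prove Theorem B for integral $\rho$.*

*Proof.* Let $f$ be bi-$K$-invariant. The compact object $P_K$ is a summand of a bounded complex of finite sums of projectives $\text{c-Ind}_{K'}^{G_b(F)}\mathbb Z_\ell$, with $K'$ pro-$p$. Extend the endomorphism $f$ by zero and represent it by a chain map. The alternating sum of the diagonal entries is a test measure $\phi$ on $G_b(F)$ with
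$$\mathrm{tr}(f\mid\pi(\rho))=\mathrm{tr}(\phi\mid\rho)$$
for admissible $\rho$ over any $\Lambda$. This proves the first claim.

Now let $\rho_\psi$ be the induction of $\sigma\otimes\psi$, as in (I6). By (I5), the right side of (1) for $\rho_\psi$ is a Laurent polynomial $R(\psi)$, and is constant on a neighbourhood of $g$ independent of $\psi$. For $f$ supported in that neighbourhood,
$$\mathrm{tr}(\phi\mid\rho_\psi)-R(\psi)\textstyle\int f$$
is a Laurent polynomial in $\psi$. The integral case shows that it vanishes on the Zariski dense set of unit-valued $\psi$. So it vanishes identically, and (I6) finishes the proof. ∎

From now on $\rho$ is integral. Put
$$M_n(\rho)=R\Gamma(\mathrm{Gr},h^*i_{b!}\rho_n\otimes\mathcal S)=R\Gamma_c(\mathrm{Gr}^b,h^*\rho_n\otimes\mathcal S).$$

**Proposition 4.**

(a) *If $f$ is supported in $\Omega$, then $\mathrm{tr}(f\mid\pi(\rho))\equiv\mathrm{tr}(f\mid M_n(\rho))\pmod{\ell^n}$ for all $n$.*

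(b) *If $g\in\Omega$ and no weight $\lambda$ has $b_\lambda=b$, then $\Theta_{\pi(\rho)}(g)=0$. So* (1) *holds in this case.*

*Proof.* Let $\mathcal U\subset\mathrm{Gr}$ be open and $G(F)$-stable. Let $\Omega'\subset G(F)$ be an open invariant set whose elements have all their fixed points in $\mathcal U$. The part of $\mathrm{In}[\mathrm{Gr}/G(F)]$ over $\Omega'$ is then contained in $\mathrm{In}[\mathcal U/G(F)]$. By (I3), for a ULA sheaf $\mathcal F$, the trace distribution of $R\Gamma(\mathrm{Gr},\mathcal F)$ on $\Omega'$ depends only on $\mathcal F|_{\mathcal U}$.

For (a), take $\mathcal U=\mathrm{Gr}\smallsetminus\mathrm{Gr}^{>b}$, where $h^*i_{b!}\rho_n$ and $h^*i_{b*}\rho_n$ agree, and take $\Omega'=\Omega$.

For (b), take $\mathcal U=\mathrm{Gr}\smallsetminus\mathrm{Gr}^{\ge b}$, where $h^*i_{b*}\rho_n=0$, and let $\Omega'$ be the set of conjugates of $T(F)_{\rm sr}$.

In both cases, conclude by (I2) and Lemmas 2 and 3. ∎

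## 4. The basic case

Let $b$ be basic. It is the minimum of $B(G,\mu)$, so (H) says that all weights $\lambda$ have the same central average $\bar\lambda$. The product in (1) is empty.

Write the simply connected cover of $G_{\rm der}$ as $H=H_1\times H_2$. Here $H_1$ is the product of the $F$-simple factors on which $\mu$ acts nontrivially. Differences of weights, together with their Galois conjugates, span the coroot space of $H_1$. They all have average zero, so the torus of $H_1$ determined by $T$ is anisotropic.

Thus $g$ is elliptic on the factors where $\mu$ is nontrivial. It remains to separate the two factors and apply (I4).

**Products.** Suppose $G=G_1\times G_2$, with $g_1$ elliptic and $\mu_2$ central. The second Schubert variety is a point and $G_{2,b}=G_2$. By the projection formula,
$$M_n(\rho_1\boxtimes\rho_2)=M_n(\rho_1)\boxtimes\rho_{2,n}.$$
Proposition 4(a) and (I4) give (1) for irreducible integral $\rho$. By additivity, (1) holds for all integral $\rho$.

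**Changing the centre.** Suppose $\varphi:G\to G'$ induces an isomorphism of adjoint groups, and $\varphi(g)$ is strongly regular. Give $G'$ the images of $\mu$ and $b$. We claim that (1) for $(G',\rho',\varphi(g))$ is equivalent to (1) for $(G,\rho'\circ\varphi,g)$.

The weights, the Schubert variety, its semistable locus and $\mathcal S$ are the same for both groups. So the right sides agree, and $M_n(\rho'\circ\varphi)$ is the restriction of $M_n(\rho')$. A small open subgroup of the centre of $G'(F)$ acts trivially on every $M_n(\rho')$. Averaging $\varphi_*f$ over this subgroup gives a test measure on $G'(F)$ with the same trace as $f$. Proposition 4(a), for $f$ supported near $g$, shows that the left sides agree.

**The general basic case.** Choose $\mu\in X_*(T)$, and let $T$ act on $H$ by conjugation. Consider
$$G\longleftarrow\widetilde G=H\rtimes T\hookrightarrow G'=(H_1\rtimes T)\times(H_2\rtimes T),$$
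with $g$ and $\mu$ placed in each factor $T$. Both maps induce isomorphisms of adjoint groups. The element $g$ is strongly regular in $\widetilde G$ and $G'$, since their derived groups are simply connected. We write $b$ for the basic class attached to $\mu$ in each group.

By the two preceding steps, (1) holds for representations of $\widetilde G_b(F)$ restricted from integral representations of $G'_b(F)$. Also, it suffices to prove (1) for each irreducible integral representation $\rho$ of $\widetilde G_b(F)$.

Extend the central character of $\rho$ to a smooth unit-valued character of the centre $Z'(F)$ of $G'(F)$. Induce from the finite index normal subgroup $\widetilde G_b(F)Z'(F)$ to $G'_b(F)$. The result is integral, and its restriction is a finite sum of conjugates $\rho^s$ with $s\in G'_b(F)$. So it is enough to show that neither side of (1) changes when $\rho$ is replaced by $\rho^s$.

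Put $D=G'/\widetilde G\cong T$. The centralizer $T'$ of $g$ in $G'$ contains $T\times T$, so $T'(F)\to D(F)$ is surjective.

For the right side, the centralizer of $g_\lambda$ in $G'_b$ is a copy of $T'$. So $s$ centralizes $g_\lambda$ after multiplication by an element of $\widetilde G_b(F)$. Hence $\Theta_{\rho^s}(g_\lambda)=\Theta_\rho(g_\lambda)$.

For the left side, choose $t\in T'(F)$ with the same image in $D(F)$ as $s$. The torsor $\mathrm{Sht}_{\widetilde G}\to\mathrm{Gr}^b$ is a fibre of the natural map $\mathrm{Sht}_{G'}\to D(F)$, so the pair $(t,s)$ acts on it. Thus $M_n(\rho^s)\cong M_n(\rho)^t$. Since $t$ centralizes $g$, Proposition 4(a) gives $\Theta_{\pi(\rho^s)}(g)=\Theta_{\pi(\rho)}(g)$.

This proves Theorem B for basic $b$. ∎

## 5. The general case

By Proposition 4(b), we may assume that some weight $\lambda$ has $b_\lambda=b$. Put $\nu=\bar\lambda$. Fix an inner product on $X_*(T)_{\mathbb Q}$ invariant under the Weyl group and the Galois group.

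**Lemma 5.** *There is a system of positive roots for which $\nu$ is dominant and the dominant representative $\mu\in X_*(T)$ satisfies $\bar\mu=\nu$.*

*Proof.* Choose a Galois invariant $a\in X_*(T)_{\mathbb Q}$ close to $\nu$, such that $\langle\alpha,a\rangle\ne0$ for every root with $\bar\alpha\neq0$. Choose positive roots making $a$ dominant. Then $\nu$ is dominant.

Let $\alpha$ be a positive root. Either $\langle\alpha,a\rangle>0$, and then all its Galois conjugates are positive, or $\alpha$ and $\alpha^\vee$ have average zero. So averaging the inequality $\lambda\le\mu$ gives
$$\nu\le\bar\mu\le(\bar\mu)_{\rm dom}.$$
The classes $b_\lambda$ and $b_\mu$ have the same Kottwitz invariant, so $b\le b_\mu$. By (H) they are equal, and therefore both inequalities are equalities. ∎

Let $L$ be the centralizer of $\nu$, and let $Q=LU$ be the parabolic with roots $\langle\alpha,\nu\rangle\le0$. Both are defined over $F$. A positive multiple $\chi$ of $(\nu,\cdot)$ is an $F$-rational character of $L$. By Lemma 5,
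$$m:=\langle\chi,\mu\rangle=\langle\chi,\nu\rangle=\langle\chi,\lambda\rangle.\tag{2}$$
Every weight $\lambda'$ of $r_\mu$ has $\langle\chi,\lambda'\rangle\le m$, with equality exactly when $\mu-\lambda'$ is a sum of coroots of $L$. The weight spaces where equality holds form the irreducible representation $r^L_\mu$ of $\widehat L$. In particular, $\lambda$ defines the basic class $b_L\in B(L,\mu)$, and $L_{b_L}=G_b$.

Let $Y=\mathrm{Gr}_{L,\le\mu}\subset\mathrm{Gr}$, and let $Y^{b}$ be its $b_L$-stratum.

**Lemma 6.** *The subspace $Y$ is $Q(F)$-stable and lies in $\mathrm{Gr}^{\ge b}$. Moreover $Y\cap\mathrm{Gr}^b=Y^b$, and*
$$G(F)\times^{Q(F)}Y^b\xrightarrow{\ \sim\ }\mathrm{Gr}^b.$$

*Proof.* The $L$-bundle at a point of $Y$ has a Newton point $\nu'$ with $\nu'-\nu$ in the coroot space of $L$. So $\nu$ is the average of $\nu'$ under the Weyl group of $L$, which gives $\nu\le\nu'_{\rm dom}$. Also $\|\nu'\|=\|\nu\|$ only if $\nu'=\nu$. This proves $Y\subset\mathrm{Gr}^{\ge b}$ and $Y\cap\mathrm{Gr}^b=Y^b$.

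Let $V$ be the irreducible $F$-representation of $G$ with a lowest weight vector $w$ on which $Q$ acts by $\chi^{-1}$. The orbit of the line $Fw$ is $G/Q\subset\mathbb P(V)$. Every geometric point $x\in\mathrm{Gr}$ satisfies
$$xV_{B^+}\subset\xi^{-m}V_{B^+}.\tag{3}$$
By the Iwasawa decomposition, represent $x$ as $lu$ with $l\in L(B)$ and $u\in U(B)$. We claim that
$$x\in Y\iff\mathrm{val}\,\chi(l)\ge m\iff\xi^{-m}w\in xV_{B^+}.\tag{4}$$

The second equivalence holds because $x^{-1}w=\chi(l)w$. Points of $Y$ have $\mathrm{val}\,\chi(l)=m$. Conversely, suppose $k=\mathrm{val}\,\chi(l)\ge m$. Let $v\in V^*$ be the highest weight vector with $v(w)=1$. Then $v\circ x=\chi(l)^{-1}v\circ u$, so (3) gives
$$v\circ u\in\xi^{k-m}V^*_{B^+}.$$
Evaluating at $w$ gives $k=m$. The orbit map $u\mapsto v\circ u$ is a closed immersion, since $U$ is unipotent and the stabilizer is trivial. Hence $u\in U(B^+)$. So $x$ lies in $\mathrm{Gr}_L$, and its type is a weight $\lambda'$ of $r_\mu$ with $\langle\chi,\lambda'\rangle=m$. This means $x\in Y$, proving (4).

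The last condition in (4) is $Q(F)$-stable, so $Y$ is too.

Now let $x\in\mathrm{Gr}^b$. By (2), the part of largest slope of the associated vector bundle $V_{\mathcal E_x}\cong V_{\mathcal E_b}$ is a line bundle $\mathcal O(m)$, and it comes from a $Q$-reduction. By (3), $V_{\mathcal E_x}\subset V\otimes\mathcal O(m)$. Since $H^0(\mathcal O)=F$, we get
$$\mathrm{Hom}(\mathcal O(m),V_{\mathcal E_x})=\{w'\in V:\ \xi^{-m}w'\in xV_{B^+}\}.$$
This space is therefore a single $F$-line, belonging to $(G/Q)(F)=G(F)/Q(F)$. By (4), $x\in yY$ for exactly one $y\in G(F)/Q(F)$.

Thus the proper map $G(F)\times^{Q(F)}Y\to\mathrm{Gr}$ is bijective on geometric points over $\mathrm{Gr}^b$. It is an isomorphism there by [Sch, Lemma 12.5]. ∎

Let $\pi_L(\rho)$ and $M_n^L(\rho)$ be the objects attached to $(L,b_L,\mu)$, and put $d=\langle\mu,2\rho_G-2\rho_L\rangle$.

**Proposition 7.** *On $\Omega$ we have $\Theta_{\pi(\rho)}=(-1)^d\,\Theta_{\mathrm{Ind}\,\pi_L(\rho)}$.*

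*Proof.* By (4), the part of $\mathrm{Gr}_Q$ where $\mathrm{val}\,\chi=m$ meets $\mathrm{Gr}$ exactly in $Y$. So (I7) gives $\mathcal S|_Y=\mathcal S_L[d]$, where $\mathcal S_L$ is the Satake sheaf of a lattice in $r_\mu^L$. The shift is read off on the open Schubert cell. Hence the complex of $Q(F)$-representations $R\Gamma_c(Y^b,h^*\rho_n\otimes\mathcal S)$ restricts to $M^L_n(\rho)[d]$ on $L(F)$.

The group $U(F)$ acts trivially on its cohomology. Indeed, the invariants under an open pro-$p$ subgroup of $L(F)$ form a finite set, so they are fixed by an open subgroup $U_0\subset U(F)$. They are also stable under the centre of $L(F)$, whose conjugates of $U_0$ exhaust $U(F)$. Since taking $U(F)$-coinvariants is exact, the complex is inflated from $L(F)$. Lemma 6 now gives
$$M_n(\rho)\cong\mathrm{Ind}\,M^L_n(\rho)[d].$$

Let $f$ be a test measure supported in $\Omega$. Decomposing $(\mathrm{Ind}\,\sigma)^K$ over $K\backslash G(F)/Q(F)$ gives the usual identity
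$$\mathrm{tr}(f\mid\mathrm{Ind}\,\sigma)=\mathrm{tr}(f^Q\mid\sigma)$$
over any $\Lambda$. The constant term $f^Q$ is a test measure on $L(F)$, supported on elements $l$ such that $lU(F)$ meets $\Omega$.

A strongly regular element $lu$ is $U(F)$-conjugate to $l$, so such an $l$ lies in $\Omega$. By Lemma 6 its fixed points on $Y$ lie in $Y^b$. So $l$ satisfies (H) for $(L,b_L,\mu)$. Proposition 4(a), applied to $G$ and to $L$, gives
$$\mathrm{tr}(f\mid\pi(\rho))\equiv(-1)^d\,\mathrm{tr}(f^Q\mid\pi_L(\rho))\pmod{\ell^n}$$
for every $n$. ∎

*End of the proof of Theorem B.* By Proposition 7 and (I5),
$$\Theta_{\pi(\rho)}(g)=(-1)^d\sum_y\Theta_{\pi_L(\rho)}(l_y)\,|\det(1-\mathrm{Ad}\,l_y\mid\mathrm{Lie}\,U)|^{-1}.$$
Each $l_y$ satisfies (H) for the basic class $b_L$. So Section 4 expresses $\Theta_{\pi_L(\rho)}(l_y)$ as a sum over the fixed points $x_{\lambda'}$ of $l_y$ on $Y^b$.

By Lemmas 2 and 6, the pairs $(y,\lambda')$ correspond bijectively to the weights $\lambda=y\lambda'y^{-1}$ with $b_\lambda=b$. Under this bijection:

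- $\dim r^L_\mu[\lambda']=\dim r_\mu[\lambda]$;
- $(l_y)_{\lambda'}$ is conjugate to $g_\lambda$ in $L_{b_L}(F)=G_b(F)$;
- $\bar\lambda=y\nu y^{-1}$, so the roots of $yUy^{-1}$ are those with $\langle\alpha,\bar\lambda\rangle<0$.

Finally, $d+\langle\mu,2\rho_L\rangle=\langle\mu,2\rho_G\rangle$. This is (1). ∎
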